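\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{parskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\title{Positive solutions of critical Choquard problems\\ in arbitrary non-contractible domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the number of positive solutions of the Choquard problem
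\[
-\De u=\left(\int_\Om\frac{|u(y)|^{2^*_\mu}}{|x-y|^\mu}\,dy\right)|u|^{2^*_\mu-2}u+f\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om,
\]
where $\Om\subset\R^N$ $(N\ge3)$ is a smooth bounded domain, $2^*_\mu=\frac{2N-\mu}{N-2}$, and $0\le f\in L^q(\Om)$ with $q>N$. For every $\mu\in(0,N)$ and every non-contractible $\Om$, we obtain at least $\cat(\Om)+2\ge4$ positive solutions when $f\not\equiv0$ is small in $H^{-1}$. Four solutions were previously known for $\mu<\min\{4,N\}$ in annular domains with a sufficiently small hole. The main tool is an a priori estimate which holds at all energy levels. For $\mu<N-2$ we also show that the problem with $f\equiv0$ has a positive solution in every non-contractible domain.

\medskip
\noindent\textbf{Key words:} Choquard equation, critical exponent, non-contractible domains, a priori estimates, Lusternik-Schnirelmann category.

\medskip
\noindent\textit{2020 Mathematics Subject Classification: 35A15, 35B33, 35B45, 35J60.}
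\end{abstract}

\section{Introduction}
The local model for the problem treated in this paper is
\begin{equation}\label{local}
-\De u=|u|^{2^*-2}u+f\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om,
\end{equation}
where $\Om\subset\R^N$ $(N\ge3)$ is a smooth bounded domain and $2^*=\frac{2N}{N-2}$. Tarantello \cite{taren} showed that \eqref{local} has two solutions when $f\not\equiv0$ is small in $H^{-1}$. Rey \cite{rey} studied solutions which concentrate as $f$ tends to zero, and for small $f\ge0$ he obtained $\cat(\Om)+1$ positive solutions. Here $\cat(\Om)$ is the Lusternik-Schnirelmann category of $\Om$ in itself. Further multiplicity results for \eqref{local} can be found in \cite{clapp,he,hirano}.

Equations with a convolution nonlinearity go back to the polaron model of Pekar \cite{pekar} and to the work of Lieb \cite{lieb} on Choquard's equation; see the survey \cite{guide}. For the kernel $|x|^{-\mu}$, $0<\mu<N$, the role of $2^*$ is played by the Hardy-Littlewood-Sobolev exponent $2^*_\mu=\frac{2N-\mu}{N-2}$. The Brezis-Nirenberg problem with this exponent was treated by Gao and Yang \cite{yang}.

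At critical growth, solvability depends on the shape of $\Om$. For $f\equiv0$, Coron \cite{coron} found a positive solution of \eqref{local} in domains with a small hole, and Bahri and Coron \cite{bahri} found one whenever $\Om$ has nontrivial $\mathbb Z_2$-homology. Brezis \cite{brezis} asked whether it is enough that $\Om$ be non-contractible. For the critical Choquard equation, the analogue of Coron's theorem is due to Goel, R\u adulescu and Sreenadh \cite{choqcoron}, and the analogue of the Bahri-Coron theorem to Alghamdi and Chtioui \cite{alghamdi}. For subcritical problems, Benci, Cerami and Passaseo \cite{benci1,benci} developed a scheme which gives $\cat(\Om)$ solutions, and one more if $\Om$ is non-contractible. Ghimenti and Pagliardini \cite{ghimenti} applied it to slightly subcritical Choquard equations. See also Goel \cite{goel} for a perturbed critical Choquard equation.

In this article we consider the problem
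\[
(P_f)\qquad -\De u=\left(\int_\Om\frac{(u^+(y))^{2^*_\mu}}{|x-y|^\mu}\,dy\right)(u^+)^{2^*_\mu-1}+f\ \text{ in }\Om,\qquad u\in H^1_0(\Om),
\]
where $f\equiv0$ or $f$ belongs to
\[
\mc F:=\{f\;:\;f\in L^q(\Om)\text{ for some }q>N,\ f\ge0,\ f\not\equiv0\}.
\]
Two solutions for small $f$ were obtained by Shen, Gao and Yang \cite{shen}. The work closest to ours is that of Goel and Sreenadh \cite{GS}. They assume that $\mu<\min\{4,N\}$, that $f\in\mc F$ is bounded and small in $H^{-1}$, and that
\begin{itemize}
\item[(A)] $\Om$ contains an annulus $\{R_1<|x|<R_2\}$, while $\overline\Om$ does not contain the ball $\{|x|<R_1\}$.
\end{itemize}
They prove that $(P_f)$ has three positive solutions, and a fourth if $R_1$ is sufficiently small. The small hole keeps their minimax level in an interval where the Palais-Smale condition holds. The restriction on $\mu$ makes the functional $C^2$ and is used to expand the nonlocal term.

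We remove the restriction on $\mu$, the smallness of the hole and condition (A) itself. In a general domain the minimax level cannot be located, so we need compactness at all levels. We truncate the nonlinearity at a height $M$ and bound the solutions of the truncated problem independently of $M$. If a sequence of solutions $u_n$ blows up at points $x_n$, we rescale it at a radius which minimizes
\[
r\longmapsto r^{-\frac{N+2}2}\int_{B_r(x_n)}u_n\,dx
\]
between the scale of concentration and the size of $\Om$. Because $f\ge0$ and $f\not\equiv0$, this radius tends to zero. The limit is a harmonic function whose singular part and regular part are both nonzero, and this contradicts a local Poho\v zaev identity. Our main result is the following.

\begin{Theorem}\label{thm1}
Let $N\ge3$, $0<\mu<N$, and let $\Om\subset\R^N$ be a smooth bounded domain. There is $e^*=e^*(N,\mu,\Om)>0$ such that, for every $f\in\mc F$ with $\|f\|_{H^{-1}}<e^*$, problem $(P_f)$ has at least $\cat(\Om)+1$ positive solutions. If $\Om$ is not contractible, then it has at least $\cat(\Om)+2\ge4$ positive solutions.
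\end{Theorem}

A domain satisfying (A) contains a sphere and omits a point inside it, so it is not contractible. Hence Theorem \ref{thm1} contains the theorem of \cite{GS} and gives the fourth solution for a hole of any size. In a tubular neighbourhood of an $(N-1)$-dimensional torus it gives $N+2$ solutions. The compactness behind it requires neither smallness of $f$ nor any topological assumption.

\begin{Theorem}\label{thm2}
Let $N,\mu,\Om$ be as in Theorem \ref{thm1} and let $f\in\mc F$. For every $E>0$, the set of solutions of $(P_f)$ with $\|u\|_{H^1_0(\Om)}\le E$ is compact in $C^1(\overline\Om)$.
\end{Theorem}

When $\mu<N-2$, the attraction between two bubbles through the kernel $|x|^{-\mu}$ is too strong to be balanced. This lets us reach the case $f\equiv0$ as well.

\begin{Theorem}\label{thm3}
Let $N\ge3$ and $0<\mu<N-2$. Then $(P_0)$ has a positive solution in every smooth bounded non-contractible domain $\Om\subset\R^N$.
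\end{Theorem}

In this range of $\mu$, Theorem \ref{thm3} answers the Choquard version of the question of Brezis. It covers domains with trivial $\mathbb Z_2$-homology, to which \cite{alghamdi} does not apply. An example is a smooth regular neighbourhood in $\R^N$, $N\ge5$, of a disc attached to a circle by a map of degree three. We do not decide whether the number $\cat(\Om)+2$ is optimal, whether Theorem \ref{thm1} extends to all small nonnegative $f\in H^{-1}\setminus\{0\}$, or whether Theorem \ref{thm3} holds for $\mu\ge N-2$.

Section 2 introduces the truncated problem and its variational structure. Section 3 contains the first solution and a regularity result. In Section 4 we carry out the blow-up analysis. Section 5 produces $\cat(\Om)$ further solutions. In Section 6 we find the high energy solution and complete the proofs of the theorems.

\section{Variational framework and preliminary results}
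\textbf{Notations:} We write
\[
p=2^*_\mu>1,\qquad m=\frac{N-2}2,\qquad K(x)=|x|^{-\mu},
\]
so that $mp=N-\frac\mu2$. The $L^s$ norm is $|\cdot|_s$, and $\|u\|=|\na u|_2$. Functions defined on a domain are extended by zero. Throughout, $f\in\mc F\cup\{0\}$, and $q\in(N,\infty)$ is such that $f\in L^q(\Om)$.

\begin{Proposition}[Hardy-Littlewood-Sobolev inequality, \cite{liebloss}]\label{HLS}
Let $0<\mu<N$ and $1<s<t<\infty$ with $\frac1t=\frac1s-\frac{N-\mu}N$. Then $|K*g|_t\le C|g|_s$ for all $g\in L^s(\R^N)$.
\end{Proposition}

Let $C(N,\mu)$ be the best constant for $s=\frac{2N}{2N-\mu}$, and let $S$ be the best constant in $S|u|_{2^*}^2\le\|u\|^2$. For $u\in D^{1,2}(\R^N)$ we have
\begin{equation}\label{bu}
b(u):=\int_{\R^N}\big(K*(u^+)^p\big)(u^+)^p\,dx\le C(N,\mu)|u|_{2^*}^{2p}\le\Lambda\|u\|^{2p},\qquad\Lambda:=C(N,\mu)S^{-p}.
\end{equation}
In the notation of \cite{yang,GS}, $\Lambda=S_{H,L}^{-p}$. H\"older's inequality gives the tail estimate
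\begin{equation}\label{tail}
\int_{|y-x|\ge R}K(x-y)|u(y)|^p\,dy\le CR^{-\mu/2}|u|_{2^*}^p .
\end{equation}

\begin{Lemma}\label{class}
Let $0<\mu<N$. Call $c(\de^2+|x-a|^2)^{-m}$, with $c,\de>0$ and $a\in\R^N$, a bubble.
\begin{itemize}
\item[(i)] {\rm\cite{yang}} Every bubble satisfies $b(u)=\Lambda\|u\|^{2p}$.
\item[(ii)] {\rm\cite{le1,le2}} Every positive solution $u\in D^{1,2}(\R^N)\cap C^2(\R^N)$ of $-\De u=(K*u^p)u^{p-1}$ in $\R^N$ is a bubble.
\end{itemize}
\end{Lemma}
For (ii) see also \cite{du}. This part is used only for Theorem \ref{thm3}.

The solutions of $(P_f)$ are the critical points of the $C^1$ functional
\[
\mc J_f(u)=\frac12\|u\|^2-\frac1{2p}b(u)-\int_\Om fu\,dx,\qquad u\in H_0^1(\Om).
\]
For $M\in(0,\infty]$ we define
\[
h_M(s)=\min\{s^+,M\}^{p-1},\qquad F_M(s)=p\int_0^sh_M(t)\,dt,\qquad b_M(u)=\int_{\R^N}\big(K*F_M(u)\big)F_M(u)\,dx .
\]
For $s\ge0$,
\begin{equation}\label{hF}
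\tfrac1pF_M(s)\le sh_M(s)\le F_M(s)\le s^p,\qquad\text{and}\qquad sh_M(s)=F_M(s)\iff s\le M.
\end{equation}
Also $h_{tM}(ts)=t^{p-1}h_M(s)$ and $F_{tM}(ts)=t^pF_M(s)$ for $t>0$. For $\kappa\in[1,2p]$ we consider the truncated problem
\[
(Q_{M,\kappa})\qquad -\De u=Vh_M(u)+\kappa f\ \text{ in }\Om,\qquad V=\kappa\,K*F_M(u),\qquad u\in H_0^1(\Om).
\]
Thus $(Q_{\infty,1})$ is $(P_f)$. If $u$ solves $(Q_{M,\kappa})$, then
\begin{equation}\label{scale}
\tilde u(z)=r^mu(x+rz)
\end{equation}
solves the same problem in $(\Om-x)/r$, with $M$ replaced by $r^mM$ and $f$ by $r^{m+2}f(x+r\,\cdot)$. This rescaling preserves $\|u\|$, $|u|_{2^*}$, $b_M(u)$ and $\|f\|_{H^{-1}}$. We may therefore assume from now on that $\operatorname{diam}\Om=1$.

We next reduce the problem to a functional on
\[
\Sigma:=\{v\in H_0^1(\Om):\|v\|=1,\ v^+\not\equiv0\}.
\]
By the implicit function theorem, the equation $\tau-\tau^{2p-1}=\zeta$ has a smooth solution $\tau(\zeta)$ near $\zeta=0$ with $\tau(0)=1$. Put
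\[
j(\zeta)=\tfrac12\tau(\zeta)^2-\tfrac1{2p}\tau(\zeta)^{2p}-\zeta\tau(\zeta),\qquad\text{so that } j(0)=\tfrac{p-1}{2p}.
\]
Fix $\zeta_0\in(0,\frac1{4p}]$ such that $\frac12\le\tau\le2$ and $j\ge\frac12j(0)$ on $[-\zeta_0,\zeta_0]$, and set
\[
e_0=\zeta_0\Lambda^{-\frac1{2p-2}},\qquad k_0=\tfrac12\Lambda^{-\frac1{2p-2}}.
\]
Let $\|f\|_{H^{-1}}<e_0$ and $M<\infty$. For $v\in\Sigma$ we have $0<b_M(v)\le\Lambda$, so we can define
\[
\zeta_M(v)=b_M(v)^{\frac1{2p-2}}\int_\Om fv\,dx\in(-\zeta_0,\zeta_0),\qquad t_M(v)=b_M(v)^{-\frac1{2p-2}}\,\tau(\zeta_M(v))\ge k_0,
\]
and
\begin{equation}\label{Psi}
\Psi_M(v)=\left[\frac{t^2}2-\frac{t^{2p}}{2p}b_M(v)-t\int_\Om fv\,dx\right]_{t=t_M(v)}=b_M(v)^{-\frac1{p-1}}\,j(\zeta_M(v)).
\end{equation}
Then $\Psi_M$ is a positive $C^1$ function on $\Sigma$. We write $[\Psi_M\le c]$ for its sublevel sets.

\begin{Lemma}\label{reduced}
Let $\|f\|_{H^{-1}}<e_0$, $M<\infty$ and $c>0$.
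\begin{itemize}
\item[(i)] The set $[\Psi_M\le c]$ is closed in $H_0^1(\Om)$, and on it $t_M\le E(c):=2(2c/j(0))^{1/2}$.
\item[(ii)] $\Psi_M$ satisfies the Palais-Smale condition at every level.
\item[(iii)] Let $v$ be a critical point of $\Psi_M$ and $t=t_M(v)$. Then $u=tv$ solves $(Q_{tM,\kappa})$ for some $\kappa\in[1,2p]$. If moreover $v\le M$, then $u$ solves $(P_f)$ and $\mc J_f(u)=\Psi_M(v)$.
\end{itemize}
\end{Lemma}
\begin{proof}
On $[\Psi_M\le c]$ we have $b_M(v)^{-1/(p-1)}\le2c/j(0)$, which gives (i).

The bracket in \eqref{Psi} is stationary in $t$ at $t=t_M(v)$. Hence the gradient of $\Psi_M$ on $\Sigma$ is
\begin{equation}\label{grad}
\na\Psi_M(v)=\lambda t^2v-(-\De)^{-1}\big[t^{2p}(K*F_M(v))h_M(v)+tf\big],
\end{equation}
where
\[
\lambda=t^{2p-2}\int_\Om(K*F_M(v))h_M(v)v\,dx+\ell,\qquad\ell=\frac1t\int_\Om fv\,dx.
\]
Here $\ell=\zeta_M(v)/\tau(\zeta_M(v))$, so $|\ell|\le\frac1{2p}$, and $t^{2p-2}b_M(v)=1-\ell$. By \eqref{hF},
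\[
\frac1{2p}\le\frac{1-\ell}p+\ell\le\lambda\le1,
\]
with $\lambda=1$ if $v\le M$. This proves (iii), with $\kappa=1/\lambda$.

Since $h_M$ is bounded and $F_M$ grows linearly, the bracket in \eqref{grad} is bounded in $L^2(\Om)$ on $[\Psi_M\le c]$. Its image under $(-\De)^{-1}$ is thus relatively compact in $H_0^1(\Om)$. As $\lambda t^2$ lies between two positive constants, (ii) follows.
\end{proof}

\section{Existence of the first solution}
In this section we show that solutions are regular and positive for all $\mu\in(0,N)$, and we construct a solution of small norm. Both arguments are standard. The first is of Brezis-Kato type \cite{kato}, in the form of regularity lifting \cite{chenli}.

\begin{Lemma}\label{reg}
Let $M\in(0,\infty]$, $\kappa\in[1,2p]$, and let $u\not\equiv0$ be a weak solution of $(Q_{M,\kappa})$. Then $u\in W^{2,q}(\Om)\subset C^1(\overline\Om)$ and $u>0$ in $\Om$.
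\end{Lemma}
\begin{proof}
The right-hand side is nonnegative, so $u\ge0$. Let $\Gamma$ be the Newtonian kernel, and for $L>0$ let $\omega=u^{p-1}\mathbf 1_{\{u>L\}}\in L^{\frac{2N}{N+2-\mu}}$. In $\Om$ we have $h_M(u)\le\omega+L^{p-1}$ and $F_M(u)\le\omega u+L^p$. Hence $u\le Tu+w$, where
\[
T\varphi=2p\,\Gamma*\big(\omega\,K*(\omega\varphi)\big),\qquad w=C_L\,\Gamma*\big[\mathbf 1_\Om(1+u^{p-1}+K*u^p+f)\big].
\]
The function in square brackets is in $L^t$ for some $t>\frac{2N}{N+2}$. So $w\in L^s(\Om)$ for all $s\ge2^*$ close to $2^*$. For such $s$, H\"older's inequality and Proposition \ref{HLS} give $|T\varphi|_s\le C|\omega|^2_{2N/(N+2-\mu)}|\varphi|_s$. Fix one such $s>2^*$, and take $L$ so large that $T$ has norm at most $\frac12$ on both $L^{2^*}(\Om)$ and $L^s(\Om)$. Since $T$ preserves order, $u\le\sum_{i\ge0}T^iw\in L^s(\Om)$.

Now suppose that $u\in L^s$ with $\frac1s=\frac1{2^*}-\e$ and $\e>0$. Then $V\in L^t(\Om)$ whenever $\frac1t>\max\{\frac\mu{2N}-p\e,0\}$. Consequently $u\in L^{\bar s}$ for every $\bar s\in[1,\infty]$ with
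\[
\frac1{\bar s}>\max\Big\{\frac\mu{2N}-p\e,0\Big\}+\frac{p-1}s-\frac2N=\frac1s-\min\Big\{(2p-2)\e,\ \frac2N+\frac{2-p}s\Big\}.
\]
Since $\frac2N+\frac{2-p}s\ge\min\{\frac2N,\frac\mu{2N}\}$, finitely many such steps give $u\in L^\infty(\Om)$. Elliptic regularity and the strong maximum principle complete the proof.
\end{proof}

\begin{Lemma}\label{first}
There is $e_1=e_1(N,\mu)>0$ such that, if $f\in\mc F$ and $\|f\|_{H^{-1}}<e_1$, then $(P_f)$ has a positive solution $u_1$ with $\|u_1\|<k_0$.
\end{Lemma}
\begin{proof}
Choose $e_1$ with $2e_1<k_0$ and $\Lambda(2e_1)^{2p-1}\le e_1$. Let $w_0=0$ and $w_{i+1}=(-\De)^{-1}[(K*w_i^p)w_i^{p-1}+f]$. The sequence is nondecreasing by the maximum principle. As in \eqref{bu}, $\|w_{i+1}\|\le\Lambda\|w_i\|^{2p-1}+\|f\|_{H^{-1}}$, so $\|w_i\|\le2e_1$ for all $i$. By weak and monotone convergence, the limit $u_1$ solves $(P_f)$. It is positive by Lemma \ref{reg}.
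\end{proof}

\begin{Remark}
Some smallness of $f$ is necessary in Theorem \ref{thm1}. Let $f\in\mc F$, let $u$ solve $(P_{tf})$ with $t>0$, and let $(\lambda_1,\varphi_1)$ be the first Dirichlet eigenpair, with $\varphi_1>0$. Since $u\ge t(-\De)^{-1}f$,
\[
\lambda_1\int_\Om u\varphi_1\ge\int_\Om u^p\int_\Om u^{p-1}\varphi_1\ge ct^{p-1}\Big(\int_\Om u\varphi_1\Big)^p\ge c't^{2p-2}\int_\Om u\varphi_1 .
\]
So there is no solution for large $t$.
\end{Remark}

\section{Asymptotic estimates and blow-up analysis}
In this section $f\in\mc F\cup\{0\}$ need not be small. We fix $E>0$ and denote by $\mc S$ the set of all $u\not\equiv0$ with $\|u\|\le E$ which solve $(Q_{M,\kappa})$ for some $M\in(0,\infty]$ and $\kappa\in[1,2p]$. Constants may depend on $N,\mu,\Om,f,q,E$, but not on $M$ or $\kappa$.

The plan of passing from compact approximations to a critical problem through a local Poho\v zaev identity, centred outside $\Om$ when the concentration is near the boundary, is due to Devillanova and Solimini \cite{DS}. The use of the sign of the Poho\v zaev integral of a singular harmonic function comes from Schoen's analysis of the Yamabe equation; see \cite{li}.

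For $0\le w\in L^1_{loc}(\R^N)$ we put
\[
\al_w(x,r)=r^{-m-2}\int_{B_r(x)}w\,dy .
\]
This quantity is invariant under \eqref{scale}, and H\"older's inequality gives
\begin{equation}\label{alH}
\al_w(x,r)\le C\|w\|_{L^{2^*}(B_r(x))}.
\end{equation}
If $w$ is continuous and $-\De w\le g$ in $B_s(z)$ in the sense of distributions, we have the mean value inequality
\begin{equation}\label{mean}
w(z)\le\frac1{|B_s|}\int_{B_s(z)}w\,dy+Cs^{2-\frac Nq}\|g\|_{L^q(B_s(z))}.
\end{equation}
The zero extension of $u\in\mc S$ satisfies
\begin{equation}\label{ext}
-\De u=Vh_M(u)+\kappa f-|\na u|\,d\sigma_{\pa\Om}\le Vu^{p-1}+\kappa f\quad\text{in }\mc D'(\R^N),
\end{equation}
so \eqref{mean} applies also to balls which meet $\pa\Om$.

\begin{Lemma}\label{growth}
For $u\in\mc S$, $x\in\overline\Om$ and $0<r\le R\le1$,
\begin{equation}\label{gr}
C^{-1}\frac Rr\int_{B_r(x)}u\le\int_{B_R(x)}u\le C\Big(\frac Rr\Big)^{N+1}\int_{B_r(x)}u .
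\end{equation}
The second inequality also holds for $R>1$. If $f\not\equiv0$, then
\begin{equation}\label{low}
\al_u(x,r)\ge cr^{N/2}.
\end{equation}
\end{Lemma}
\begin{proof}
Let $d=\dist(\cdot,\pa\Om)$. The Green function of $\Om$ satisfies the two-sided estimate \cite{gruter,zhao}
\[
G(z,y)\asymp\frac1{|z-y|^{N-2}}\min\Big\{1,\frac{d(z)d(y)}{|z-y|^2}\Big\}\asymp\frac{d(z)d(y)}{|z-y|^{N-2}(|z-y|+d(z)+d(y))^2}.
\]
We claim that, with $\ell=|x-y|$,
\[
\psi_r(y):=\int_{B_r(x)\cap\Om}G(z,y)\,dz\asymp\frac{r^N(r+d(x))\,d(y)}{(r+\ell)^{N-2}(r+\ell+d(x))^2}.
\]
Since $\int_{B_r(x)\cap\Om}d\asymp r^N(r+d(x))$, the lower bound is immediate, and so is the upper bound for $\ell\ge2r$. For $\ell<2r$ we have
\[
\psi_r(y)\le Cd(y)\int_0^{3r}\frac{s\,ds}{s+d(y)}\le\frac{Cr^2d(y)}{3r+d(y)}\le\frac{Cr^2d(y)}{r+d(x)},
\]
which proves the claim. Now $\frac rR\le\frac{r+\ell}{R+\ell}\le1$ and $\frac rR\le\frac{r+d(x)}{R+d(x)}\le\frac{r+\ell+d(x)}{R+\ell+d(x)}\le1$. Therefore
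\[
C^{-1}(R/r)\psi_r\le\psi_R\le C(R/r)^{N+1}\psi_r .
\]
Integrating against $-\De u\ge0$ over $\Om$ gives \eqref{gr}. For $R\ge1$ we have $\int_{B_R(x)}u=|u|_1\ge|(-\De)^{-1}f|_1$, and the remaining assertions follow.
\end{proof}

\begin{Lemma}\label{epsreg}
There are $c_0,\e_0>0$ such that the following holds for all $u\in\mc S$.
\begin{itemize}
\item[(i)] If $0<\de\le2$, $u(y)=\de^{-m}$ and $u\le2^mu(y)$ in $B_{\de/2}(y)$, then $\al_u(y,\de)\ge c_0$.
\item[(ii)] If $x\in\R^N$, $0<r\le1$ and $\int_{B_{2r}(x)}u^{2^*}\le\e_0$, then $u\le r^{-m}$ in $B_r(x)$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) The function $\tilde u=\de^mu(y+\de\,\cdot)$ satisfies $\tilde u(0)=1$ and $\tilde u\le2^m$ in $B_{1/2}$. By \eqref{tail}, $K*\tilde u^p\le C$ in $B_{1/4}$. By \eqref{ext}, $-\De\tilde u\le g$ with $\|g\|_{L^q(B_{1/4})}\le C$. Now \eqref{mean}, with a fixed small $s$, gives $\int_{B_1}\tilde u\ge c_0$.

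(ii) Let $y$ maximize $(2r-|y-x|)^mu(y)$ over $\overline B_{2r}(x)$. If the maximum is at most $1$, we are done. Otherwise $\de:=u(y)^{-1/m}<2r-|y-x|$, and $u\le2^mu(y)$ in $B_{\de/2}(y)$. Since $B_\de(y)\subset B_{2r}(x)$, part (i) and \eqref{alH} give $c_0\le C\e_0^{1/2^*}$. This is false for small $\e_0$.
\end{proof}

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Given $\xi\in\R^N$ and $R>0$, put $\phi(z)=\chi(|z-\xi|/R)$ and $\mc Du=(z-\xi)\cdot\na u+mu$, and define
\begin{align*}
\mc P_{\xi,R}(u)&=-\int_{\R^N}\na\phi\cdot\Big(\mc Du\,\na u-\frac12|\na u|^2(z-\xi)\Big)dz,\\
\mc I_{\xi,R}(u)&=\frac{\kappa\mu}{4p}\iint\frac{(\phi(z)-\phi(y))(|y-\xi|^2-|z-\xi|^2)}{|z-y|^{\mu+2}}F_M(u(z))F_M(u(y))\,dz\,dy .
\end{align*}
Here $M$ and $\kappa$ are the parameters of the equation solved by $u$. The integrand of $\mc I_{\xi,R}$ is nonnegative because $\chi$ is nonincreasing.

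\begin{Lemma}\label{poho}
Let $D$ be a smooth bounded domain, a half-space or $\R^N$, with outer normal $\nu$. Let $u\in D^{1,2}(\R^N)\cap W^{2,q}_{loc}(\overline D)$ be bounded, nonnegative and zero outside $D$. Suppose that $-\De u=Vh_M(u)+g$ in $D$, where $V=\kappa K*F_M(u)$ and $g\in L^q(D)$. Then
\begin{equation}\label{P}
\begin{aligned}
\mc I_{\xi,R}(u)&+m\int_D\phi V\big(F_M(u)-uh_M(u)\big)-\frac12\int_{\pa D}\phi|\na u|^2(z-\xi)\cdot\nu\,d\sigma\\
&=\mc P_{\xi,R}(u)-\frac1p\int_DVF_M(u)\,(z-\xi)\cdot\na\phi+\int_D\phi\,g\,\mc Du .
\end{aligned}
\end{equation}
\end{Lemma}
\begin{proof}
We may take $\xi=0$. Since $\operatorname{div}(\mc Du\,\na u-\frac12|\na u|^2z)=\mc Du\,\De u$ and $u=0$ on $\pa D$,
\begin{equation}\label{P1}
\int_D\phi\,\mc Du\,(Vh_M(u)+g)=-\frac12\int_{\pa D}\phi|\na u|^2z\cdot\nu\,d\sigma-\mc P_{0,R}(u).
\end{equation}
Put $\rho=F_M(u)$ and $X(z)=\phi(z)z$. Integration by parts and symmetrization give
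\[
\int V\operatorname{div}(\rho X)=\frac{\kappa\mu}2\iint\frac{(X(z)-X(y))\cdot(z-y)}{|z-y|^{\mu+2}}\rho(z)\rho(y)\,dz\,dy .
\]
To justify this, replace $K$ by $(|z|^2+\e)^{-\mu/2}$ and let $\e\to0$; dominated convergence applies because $X$ is Lipschitz and $b_M(u)<\infty$. Since
\[
(X(z)-X(y))\cdot(z-y)=\frac{\phi(z)+\phi(y)}2|z-y|^2+\frac{\phi(z)-\phi(y)}2(|z|^2-|y|^2),
\]
we obtain $\int V\operatorname{div}(\rho X)=\frac\mu2\int\phi V\rho-p\,\mc I_{0,R}(u)$. Using $\operatorname{div}X=N\phi+z\cdot\na\phi$ and $N-\frac\mu2=mp$, we get
\[
\int_D\phi Vh_M(u)\,z\cdot\na u=\frac1p\int VX\cdot\na\rho=-m\int\phi V\rho-\frac1p\int V\rho\,z\cdot\na\phi-\mc I_{0,R}(u).
\]
Inserting this in \eqref{P1} yields \eqref{P}.
\end{proof}

\begin{Definition}
We call $(u_n,x_n,r_n)$ a \emph{neck sequence} if $u_n\in\mc S$, $x_n\in\Om$, $r_n\to0^+$ and $\al_n:=\al_{u_n}(x_n,r_n)\to0$.
\end{Definition}
Given a neck sequence, with parameters $M_n,\kappa_n$, we put
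\[
\Om_n=\frac{\Om-x_n}{r_n},\quad\tilde u_n=r_n^mu_n(x_n+r_n\,\cdot),\quad U_n=\frac{\tilde u_n}{\al_n},\quad f_n=\frac{\kappa_nr_n^{m+2}}{\al_n}f(x_n+r_n\,\cdot).
\]
With $\tilde M_n=r_n^mM_n$ and $\tilde V_n=\kappa_nK*F_{\tilde M_n}(\tilde u_n)$, we have
\[
-\De\tilde u_n=\tilde V_nh_{\tilde M_n}(\tilde u_n)+\al_nf_n\ \text{ in }\Om_n,\qquad\int_{B_1}U_n=1 .
\]
By \eqref{low} if $f\not\equiv0$, and trivially if $f\equiv0$,
\begin{equation}\label{fn}
|f_n|_q\le C\eta_n,\qquad\text{where }\eta_n:=r_n^{1-N/q}\to0 .
\end{equation}
Along a subsequence, $\Om_n$ converges locally smoothly to a set $D$ with $0\in\overline D$. There are two cases.
\begin{itemize}
\item $D=\R^N$. Then we put $k=0$, $\xi=0$ and $Y\equiv1$.
\item $D$ is an open half-space. Then we put $k=1$ and $Y=\dist(\cdot,\R^N\setminus D)$, and we let $\xi$ be the point of $\pa D$ nearest to $0$.
\end{itemize}

\begin{Lemma}\label{limit}
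Let $(u_n,x_n,r_n)$ be a neck sequence. Along a subsequence, there are a finite set $Z=\{z_1,\dots,z_l\}\subset\overline D$, possibly empty, and a function $U$ with the following properties.
\begin{itemize}
\item[(i)] $\al_n^{-2}\tilde V_n\tilde u_n^p\to0$ locally uniformly in $\R^N\setminus Z$.
\item[(ii)] $U_n\to U$ in $H^1_{loc}(\R^N\setminus Z)$ and in $L^1_{loc}(\R^N)$.
\item[(iii)] $U=a_0Y+\sum_{i=1}^la_iG_i$ with $a_0,\dots,a_l\ge0$. Here $G_i$ is the Green function of $D$ with pole $z_i$ if $z_i\in D$, and the Poisson kernel of $D$ with pole $z_i$ if $z_i\in\pa D$.
\end{itemize}
\end{Lemma}
\begin{proof}
We may assume that $\tilde u_n^{2^*}dz$ converges vaguely to a finite measure. Let $Z$ be the set of its atoms of mass at least $\e_0$. In this proof, ``locally'' means uniformly on compact subsets of $\R^N\setminus Z$, for large $n$. By Lemma \ref{epsreg}(ii), $\tilde u_n$ is locally bounded.

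(i) Put $\theta=\frac\mu{N+2}\in(0,1)$. Then $p=\theta+(1-\theta)2^*$, and
\begin{equation}\label{super}
\theta+p-2=\frac{4(N+2-\mu)}{N^2-4}>0 .
\end{equation}
This inequality is what allows $p\le2$, that is, $\mu\ge4$. For $R\ge1$, H\"older's inequality and Lemma \ref{growth} give
\[
\int_{B_R}\tilde u_n^p\le\Big(\int_{B_R}\tilde u_n\Big)^\theta\Big(\int_{\R^N}\tilde u_n^{2^*}\Big)^{1-\theta}\le CR^{(N+1)\theta}\al_n^\theta .
\]
As $(N+1)\theta<\mu$, summation over dyadic annuli gives $\int(1+|y|)^{-\mu}\tilde u_n^p\,dy\le C\al_n^\theta$. Hence, for fixed $s>0$ and for $z$ in a fixed bounded set,
\begin{equation}\label{Vn}
\tilde V_n(z)\le C\al_n^\theta+C\sup_{B_s(z)}\tilde u_n^p .
\end{equation}
In particular $\tilde V_n$ is locally bounded. Applying \eqref{mean} with radius $\al_n^{1/(N+1)}$, and using $2-\frac Nq>1$, we find that $\tilde u_n=O(\al_n^{1/(N+1)})$ locally.

Suppose that $\tilde u_n=O(\al_n^\sigma)$ locally, for some $\sigma\in(0,1]$. By \eqref{Vn}, $\tilde V_n=O(\al_n^{\theta\sigma})$, so $\tilde V_n\tilde u_n^{p-1}=O(\al_n^{\sigma(\theta+p-1)})$ locally. Applying \eqref{mean} with a fixed radius, we obtain
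\[
\tilde u_n=O\big(\al_n^{\min\{1,\,\sigma(\theta+p-1)\}}\big)\quad\text{locally}.
\]
By \eqref{super} we reach $\sigma=1$ in finitely many steps. Thus, locally,
\begin{equation}\label{lin}
U_n=O(1),\qquad\al_n^{-1}\tilde V_n\tilde u_n^{p-1}=O(\al_n^{\theta+p-2})\to0,
\end{equation}
and (i) follows.

(ii) Let $A\subset\R^N\setminus Z$ be compact. By \eqref{fn} and \eqref{lin}, $\|\De U_n\|_{L^q(A\cap\Om_n)}\to0$. The domains $\Om_n$ are uniformly smooth, so the local $W^{2,q}$ estimates up to the boundary show that $U_n$ is bounded in $C^{1,1-N/q}(A\cap\overline\Om_n)$. Along a subsequence, $U_n\to U$ locally, and the gradients are locally bounded and converge almost everywhere. This gives convergence in $H^1_{loc}(\R^N\setminus Z)$. Away from $Z$, the limit $U$ is continuous and nonnegative, harmonic in $D$ and zero outside $D$.

For $z\in\overline\Om_n\cap B_R$ and $s\le1$, Lemma \ref{growth} gives
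\[
\int_{B_s(z)}U_n\le Cs\int_{B_1(z)}U_n\le C(R+1)^{N+1}s .
\]
So no mass concentrates at $Z$, and $U_n\to U$ in $L^1_{loc}(\R^N)$.

(iii) By B\^ocher's theorem and the Riesz decomposition, $U-\sum_{z_i\in D}a_iG_i$ is a nonnegative harmonic function in $D$, for suitable $a_i\ge0$. If $D=\R^N$, it is constant. If $D$ is a half-space, it equals $a_0Y$ plus the Poisson integral of a nonnegative measure (see \cite[Chapters 3 and 7]{axler}). This measure is supported in $Z\cap\pa D$, since the function vanishes continuously on $\pa D\setminus Z$.
\end{proof}

\begin{Lemma}\label{sign}
In the situation of Lemma \ref{limit}, let $R>0$ be such that $Z\subset B_R(\xi)$. Then there are points $\xi_n\to\xi$ such that
\[
0\le\limsup_{n\to\infty}\al_n^{-2}\,\mc I_{\xi_n,R}(\tilde u_n)\le\mc P_{\xi,R}(U).
\]
\end{Lemma}
\begin{proof}
If $D=\R^N$, take $\xi_n=0$; then $\pa\Om_n\cap B_{2R}=\emptyset$ for large $n$. Otherwise let $y_n$ be the point of $\pa\Om_n$ nearest to $0$, let $\nu$ be the outer normal of $\Om_n$, and take $\xi_n=y_n+\eta_n\nu(y_n)$. The curvatures of $\pa\Om_n$ are $O(r_n)$, and $r_n=o(\eta_n)$. So, for large $n$,
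\[
(z-\xi_n)\cdot\nu(z)=-\eta_n+O(r_n)\le-\eta_n/2\qquad\text{on }\pa\Om_n\cap B_{2R}(\xi_n).
\]
Let $\phi_n$ and $\mc D_n$ correspond to $(\xi_n,R)$, and put $J_n=\int_{\pa\Om_n}\phi_n|\na U_n|^2d\sigma$. For large $n$ the supports of $\na\phi_n$ lie in a fixed compact subset of $\R^N\setminus Z$. We apply \eqref{P} to $\tilde u_n$, drop its second term, which is nonnegative by \eqref{hF}, and divide by $\al_n^2$. By Lemma \ref{limit}(i) and (ii),
\begin{equation}\label{S1}
\al_n^{-2}\mc I_{\xi_n,R}(\tilde u_n)+\frac{\eta_n}4J_n\le\mc P_{\xi,R}(U)+o(1)+\int_{\Om_n}\phi_nf_n\,\mc D_nU_n .
\end{equation}
To estimate the last integral, put $W_n=\phi_nU_n$. In $\mc D'(\R^N)$,
\[
-\De W_n=\phi_n\mathbf 1_{\Om_n}(-\De U_n)-\phi_n|\na U_n|\,d\sigma_{\pa\Om_n}-(2\na\phi_n\cdot\na U_n+U_n\De\phi_n).
\]
On the right, the first term is nonnegative, the second has mass at most $CJ_n^{1/2}$, and the third is bounded in $L^1$. Their sum has integral zero, because $W_n$ has compact support. Hence the measure $\De W_n$ has total variation at most $C(1+J_n^{1/2})$.

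Now $|\na W_n|\le C|z|^{1-N}*|\De W_n|$, and $q'=\frac q{q-1}<\frac N{N-1}$. The supports of the $W_n$ are uniformly bounded, so the Young and Poincar\'e inequalities give $\|W_n\|_{W^{1,q'}}\le C(1+J_n^{1/2})$. Since $\phi_n\mc D_nU_n=\mc D_nW_n-U_n(z-\xi_n)\cdot\na\phi_n$, it follows from \eqref{fn} that
\[
\Big|\int_{\Om_n}\phi_nf_n\,\mc D_nU_n\Big|\le C\eta_n(1+J_n^{1/2})\le\frac{\eta_n}4J_n+C'\eta_n .
\]
Together with \eqref{S1}, this proves the lemma.
\end{proof}

\begin{Proposition}\label{noneck}
Let $0\le\gamma<m$. There is no neck sequence such that, for every $t>0$,
\begin{equation}\label{min}
t^\gamma\al_{u_n}(x_n,tr_n)\ge\al_{u_n}(x_n,r_n)\qquad\text{for all large }n.
\end{equation}
\end{Proposition}
\begin{proof}
Suppose there is one, and let $U$ be given by Lemma \ref{limit}. By \eqref{min} and the $L^1_{loc}$ convergence,
\[
\al_U(0,t)\ge t^{-\gamma}\qquad\text{for all }t>0 .
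\]
If $a_0=0$, then $U=O(|z|^{2-N})$ at infinity, so $\al_U(0,t)=O(t^{-m})$ as $t\to\infty$. If $a_i=0$ for all $i\ge1$, then $\al_U(0,t)=O(t^m)$ as $t\to0$. Both are impossible. So $a_0>0$, and $a_i>0$ for some $i\ge1$.

Write $z=\xi+s\omega$ with $|\omega|=1$, and put $Y_0(\omega)=Y(\xi+\omega)$. The explicit formulas for the $G_i$ show that, for some $A>0$,
\[
U=\psi(s)Y_0(\omega)+H,\qquad\psi(s)=a_0s^k+As^{-k-2m},\qquad|H|+s|\na H|=O(s^{-k-2m-1})
\]
as $s\to\infty$. Moreover $\int_{\mathbb S^{N-1}}|\na_\omega Y_0|^2=k(k+2m)c_Y$, where $c_Y=\int_{\mathbb S^{N-1}}Y_0^2>0$. Therefore the flux of $\mc DU\,\na U-\frac12|\na U|^2(z-\xi)$ through $\pa B_s(\xi)$ equals
\[
c_Ys^{N-1}\Big(\frac s2\psi'^2+m\psi\psi'-\frac{k(k+2m)}{2s}\psi^2\Big)+O(s^{-1})=-2(m+k)^2c_Ya_0A+O(s^{-1}).
\]
The number $\mc P_{\xi,R}(U)$ is the average of this flux over $s\in[R,2R]$ with the probability density $-R^{-1}\chi'(s/R)$. So it is negative for large $R$, which contradicts Lemma \ref{sign}.
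\end{proof}

\begin{Proposition}\label{apriori}
If $f\in\mc F$, then $\sup_{u\in\mc S}|u|_\infty<\infty$.
\end{Proposition}
\begin{proof}
Suppose that $u_n\in\mc S$ and $|u_n|_\infty=u_n(x_n)=\de_n^{-m}$ with $\de_n\to0$. We may assume that $x_n\to x_0$ and $u_n\rightharpoonup u$ in $H_0^1(\Om)$. Let $r_n$ minimize $\al_{u_n}(x_n,\cdot)$ over $[\de_n,1]$, and let $\al_n$ be the minimum. For each fixed $r\in(0,1]$, \eqref{alH} gives
\[
\limsup_{n\to\infty}\al_n\le\lim_{n\to\infty}\al_{u_n}(x_n,r)=\al_u(x_0,r)\le C\|u\|_{L^{2^*}(B_r(x_0))}.
\]
Letting $r\to0$, we get $\al_n\to0$. Then $r_n\to0$ by \eqref{low}, so $(u_n,x_n,r_n)$ is a neck sequence. By Lemma \ref{epsreg}(i),
\[
\al_n\ge(\de_n/r_n)^{m+2}\al_{u_n}(x_n,\de_n)\ge c_0(\de_n/r_n)^{m+2},
\]
so $\de_n/r_n\to0$. Hence, for every $t>0$, we have $tr_n\in[\de_n,1]$ for large $n$. Thus \eqref{min} holds with $\gamma=0$, contradicting Proposition \ref{noneck}.
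\end{proof}

For $f\equiv0$ the bound \eqref{low} is lost. We show that, when $\mu<N-2$, a sequence which blows up consists of a single bubble.

\begin{Proposition}\label{single}
Let $f\equiv0$ and $\mu<N-2$. Let $u_n\in\mc S$ solve $(Q_{M_n,\kappa_n})$, with $|u_n|_\infty\to\infty$. Then $b_{M_n}(u_n)/\|u_n\|^{2p}\to\Lambda$ along a subsequence.
\end{Proposition}
\begin{proof}
Write $|u_n|_\infty=u_n(x_n)=\de_n^{-m}$ and $w_n=\de_n^mu_n(x_n+\de_n\,\cdot)$. Then $0\le w_n\le1=w_n(0)$, and $w_n$ vanishes outside $B_{1/\de_n}$. It solves the rescaled problem with truncation level $\hat M_n=\min\{\de_n^mM_n,1\}$.

\textbf{Step 1: the local limit is a bubble.} By \eqref{tail}, $K*w_n^p\le C$. By elliptic estimates we may assume that $\kappa_n\to\kappa$, that $\hat M_n\to\hat M\in[0,1]$, that the rescaled domains converge to a set $D$ which is $\R^N$ or a half-space, and that $w_n\to w$ locally uniformly in $\R^N$. The limit belongs to $D^{1,2}(\R^N)\cap W^{2,q}_{loc}(\overline D)$ and vanishes outside $D$, and $w\le1=w(0)$. Using \eqref{tail} again,
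\[
-\De w=Vh_{\hat M}(w)\ \text{ in }D,\qquad V=\kappa K*F_{\hat M}(w),
\]
where $h_0=F_0=0$. If $\hat M=0$, then $w$ is harmonic in $D$ with an interior maximum. So $w\equiv1$ in $D$, which is impossible since $w\in L^{2^*}$. Hence $\hat M>0$, and $V>0$, $w>0$ in $D$.

Apply \eqref{P} to $w$, with a centre $\xi\notin\overline D$ if $D$ is a half-space. All three terms on the left are nonnegative. The right side is at most
\[
C\int_{|z-\xi|\ge R}\Big(|\na w|^2+\frac{w^2}{|z-\xi|^2}+Vw^p\Big)dz,
\]
which tends to $0$ as $R\to\infty$ by Hardy's inequality and \eqref{bu}. If $D$ were a half-space, we would get $\na w=0$ on $\pa D$, contrary to Hopf's lemma. So $D=\R^N$. We also get $F_{\hat M}(w)=wh_{\hat M}(w)$, so $\hat M=1$ by \eqref{hF}. Thus $-\De w=\kappa(K*w^p)w^{p-1}$, and $w\in C^2$ by elliptic regularity. Lemma \ref{class}(ii), applied to $\kappa^{1/(2p-2)}w$, shows that $w$ is a bubble. We also record that
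\begin{equation}\label{almost}
\hat M_n^{p-1}w_n^p\le w_nh_{\hat M_n}(w_n)\le F_{\hat M_n}(w_n)\le w_n^p,\qquad\hat M_n\to1.
\end{equation}

\textbf{Step 2: decay of the averages.} Let $0<\gamma<m$ and $A_n(s)=s^\gamma\al_{w_n}(0,s)$. We claim that
\begin{equation}\label{decay}
A_n(s)\le C\qquad\text{for all $n$ and }1\le s\le1/\de_n .
\end{equation}
Otherwise, along a subsequence, $A_n(R_n)\to\infty$ with $1\le R_n\le1/\de_n$. By \eqref{alH}, $R_n\to\infty$. Let $s_n$ minimize $A_n$ over $[1,R_n]$. The functions $A_n$ converge locally uniformly on $[1,\infty)$ to $s^\gamma\al_w(0,s)$, which is positive and is $O(s^{\gamma-m})$ at infinity. Hence $A_n(s_n)\to0$ and $s_n\to\infty$. By Lemma \ref{growth}, $A_n(R_n)\le C(R_n/s_n)^{\gamma+N/2}A_n(s_n)$, so $R_n/s_n\to\infty$. In particular $\de_ns_n\to0$. Thus $(u_n,x_n,\de_ns_n)$ is a neck sequence satisfying \eqref{min}, which contradicts Proposition \ref{noneck}.

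\textbf{Step 3: no mass escapes to infinity.} Since $\mu<2m$, we can choose $\gamma\in(0,m)$ and $\vartheta\in(0,1)$ with $\sigma:=\gamma\vartheta-\frac\mu2>0$. We claim that there is $L_0$ such that
\begin{equation}\label{shell}
\int_{L\le|y|\le2L}w_n^p\,dy\le L^{-\sigma}\qquad\text{for all $n$ and }L\ge L_0.
\end{equation}
Otherwise, along a subsequence, \eqref{shell} fails for some $L=L_n\to\infty$, and necessarily $L_n\le1/\de_n$. Put $R_n=L_n^\vartheta$ and $r_n=\de_nR_n\le L_n^{\vartheta-1}$. By \eqref{decay}, $(u_n,x_n,r_n)$ is a neck sequence with $\al_n\le CR_n^{-\gamma}$. Apply Lemma \ref{sign} to it, with $R$ so large that $Z\cup\{0\}\subset B_R(\xi)$. By scale invariance, along a further subsequence,
\[
\mc I_{R_n\xi_n,R_nR}(w_n)=\mc I_{\xi_n,R}(\tilde u_n)\le C\al_n^2\le CL_n^{-\mu-2\sigma}.
\]
In the double integral on the left, keep only the pairs with $|z|\le1$ and $L_n\le|y|\le2L_n$. Recall that $|\xi|<R$, $R_n\to\infty$ and $R_n=o(L_n)$. So for large $n$ these pairs satisfy
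\[
\phi(z)=1,\qquad\phi(y)=0,\qquad|y-R_n\xi_n|^2-|z-R_n\xi_n|^2\ge L_n^2/2 .
\]
With \eqref{almost}, this gives
\[
\mc I_{R_n\xi_n,R_nR}(w_n)\ge cL_n^{-\mu}\int_{B_1}w_n^p\int_{L_n\le|y|\le2L_n}w_n^p\ge c'L_n^{-\mu-\sigma},
\]
a contradiction. This proves \eqref{shell}.

Since $w_n^{2^*}\le w_n^p$, summing \eqref{shell} over dyadic shells shows that $w_n\to w$ in $L^{2^*}(\R^N)$. By \eqref{almost} and Proposition \ref{HLS}, $b_{M_n}(u_n)=b_{\hat M_n}(w_n)\to b(w)$ and
\[
\|u_n\|^2=\kappa_n\int(K*F_{\hat M_n}(w_n))\,h_{\hat M_n}(w_n)w_n\to\kappa b(w)=\|w\|^2 .
\]
The result now follows from Lemma \ref{class}(i).
\end{proof}

\section{Existence of $\cat(\Om)$ further solutions}
In this section we compare a low sublevel set of $\Psi_M$ with $\Om$, by the method of Benci and Cerami \cite{benci1}. Because of Proposition \ref{apriori}, the level need not lie below the first level at which the Palais-Smale condition for $\mc J_f$ fails. So no fine expansion of the energy is required.

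\begin{Definition}
The category $\cat(X)$ of a topological space $X$ is the least number of closed subsets, each contractible in $X$, that cover $X$. Thus $\cat(X)\ge2$ if $X$ is nonempty and not contractible.
\end{Definition}
The category is a homotopy invariant. If the composition of two maps $X\to X'\to X''$ is a homotopy equivalence, then $\cat(X')\ge\cat(X)$. We also use the following standard facts.

\begin{Lemma}[\cite{chang,willem}]\label{LS}
Let $\Psi$ be a $C^1$ function on an open subset of the unit sphere of a Hilbert space. Assume that $\Psi$ is bounded below, has complete sublevel sets and satisfies the Palais-Smale condition at every level.
\begin{itemize}
\item[(i)] If $c$ is a regular value, then $[\Psi\le c]$ contains at least $\cat([\Psi\le c])$ critical points.
\item[(ii)] If $[c,c']$ contains no critical value, then $[\Psi\le c]$ is a retract of $[\Psi\le c']$.
\end{itemize}
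\end{Lemma}
By Lemma \ref{reduced}, this applies to $\Psi_M$. Fix $r_0>0$ so small that, for
\[
\Om^-=\{x\in\Om:\dist(x,\pa\Om)\ge r_0\},\qquad\Om^+=\{x\in\R^N:\dist(x,\Om)<r_0\},
\]
the inclusions $\Om^-\subset\Om\subset\Om^+$ are homotopy equivalences. For $v\in\Sigma$ define the barycenter $\beta(v)=\int_\Om x|\na v|^2dx$.

\begin{Lemma}\label{bary}
There is $\Lambda_1\in(0,\Lambda)$ such that $\beta(v)\in\Om^+$ for every $v\in\Sigma$ with $b(v)\ge\Lambda_1$.
\end{Lemma}
\begin{proof}
Otherwise there are $v_n\in\Sigma$ with $b(v_n)\to\Lambda$ and $\beta(v_n)\notin\Om^+$. By \eqref{bu}, $\{v_n\}$ is a minimizing sequence for $S$. Since $S$ is not attained in $H_0^1(\Om)$, the concentration-compactness principle \cite{lions} shows that a subsequence of $|\na v_n|^2dx$ converges to the Dirac mass at a point $x_0\in\overline\Om$. Then $\beta(v_n)\to x_0\in\Om^+$, a contradiction.
\end{proof}

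By cutting off and rescaling a bubble, we find a radial function $0\le\varphi\in C_c^\infty(B_{r_0})$ with $\|\varphi\|=1$ and $b(\varphi)>\Lambda_1$. Define $\Phi:\Om^-\to\Sigma$ by $\Phi(y)=\varphi(\cdot-y)$. Then $\beta(\Phi(y))=y$. Fix $c_1,c_2$ with
\begin{equation}\label{levels}
j(0)\Lambda^{-\frac1{p-1}}\le j(0)b(\varphi)^{-\frac1{p-1}}<c_1<c_2<j(0)\Lambda_1^{-\frac1{p-1}}.
\end{equation}

\begin{Lemma}\label{maps}
There is $e_2=e_2(N,\mu,\Om)\in(0,e_0]$ such that, if $\|f\|_{H^{-1}}<e_2$ and $|\varphi|_\infty\le M<\infty$, then
\[
\Phi(\Om^-)\subset[\Psi_M\le c_1]\qquad\text{and}\qquad\beta([\Psi_M\le c_2])\subset\Om^+ .
\]
\end{Lemma}
\begin{proof}
We have $|\zeta_M(v)|\le\Lambda^{1/(2p-2)}\|f\|_{H^{-1}}$. So $j(\zeta_M(v))\to j(0)$ as $\|f\|_{H^{-1}}\to0$, uniformly in $v$ and $M$. Since $b_M(\Phi(y))=b(\varphi)$, the first inclusion follows from \eqref{Psi} and \eqref{levels}. In the same way, $\Psi_M(v)\le c_2$ implies $b(v)\ge b_M(v)\ge\Lambda_1$ if $e_2$ is small. Then Lemma \ref{bary} gives the second inclusion.
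\end{proof}

\begin{Proposition}\label{lowsol}
Let $\|f\|_{H^{-1}}<e_2$ and $|\varphi|_\infty\le M<\infty$. Then $\Psi_M$ has at least $\cat(\Om)$ critical points with $\Psi_M<c_2$.
\end{Proposition}
\begin{proof}
If every $c\in(c_1,c_2)$ is a critical value, there are infinitely many such points. Otherwise take a regular value $c\in(c_1,c_2)$. By Lemma \ref{maps}, the composition
\[
\Om^-\xrightarrow{\ \Phi\ }[\Psi_M\le c]\xrightarrow{\ \beta\ }\Om^+
\]
is well defined, and it is the inclusion map. So $\cat([\Psi_M\le c])\ge\cat(\Om)$, and Lemma \ref{LS}(i) applies.
\end{proof}

\begin{Lemma}\label{untrunc}
Let $f\in\mc F$, $\|f\|_{H^{-1}}<e_0$ and $c>0$. For all sufficiently large $M$, the map $v\mapsto t_M(v)v$ sends the critical points of $\Psi_M$ in $[\Psi_M\le c]$ injectively to positive solutions of $(P_f)$ of norm at least $k_0$.
\end{Lemma}
\begin{proof}
Let $C_*$ be the bound of Proposition \ref{apriori} for $E=E(c)$, and let $M\ge C_*/k_0$. Let $v$ be such a critical point and $u=t_M(v)v$. By Lemma \ref{reduced}, $u\in\mc S$, so $v\le C_*/k_0\le M$. By Lemmas \ref{reduced}(iii) and \ref{reg}, $u$ is a positive solution of $(P_f)$. Finally, $\|u\|=t_M(v)\ge k_0$ and $v=u/\|u\|$.
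\end{proof}

\section{Existence of the high energy solution}
In this section we use the cone construction of Benci, Cerami and Passaseo \cite{benci}. The level it produces may be large. We only need an upper bound independent of $M$.

\begin{Proposition}\label{highsol}
Let $\Om$ be non-contractible, and let $f\in\mc F\cup\{0\}$ with $\|f\|_{H^{-1}}<e_2$. There are $M_0$ and $c_3>c_2$ such that $\Psi_M$ has a critical value in $[c_2,c_3]$ for every $M\in[M_0,\infty)$.
\end{Proposition}
\begin{proof}
Fix $y_0\in\Om^-$ and define $\mc H:[0,1]\times\Om^-\to\Sigma$ by
\[
\mc H(s,y)=\frac{(1-s)\Phi(y)+s\Phi(y_0)}{\|(1-s)\Phi(y)+s\Phi(y_0)\|}.
\]
The numerator is nonnegative and not identically zero, so by compactness the denominator is bounded away from zero. Hence there is $M_0\ge|\varphi|_\infty$ with $0\le\mc H(s,y)\le M_0$ for all $(s,y)$. For $M\ge M_0$, the continuous function $\Psi_M\circ\mc H$ does not depend on $M$. Let $c_3>c_2$ be an upper bound for it.

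Suppose that $M\ge M_0$ and that $[c_2,c_3]$ contains no critical value of $\Psi_M$. By Lemma \ref{LS}(ii) there is a retraction $\pi:[\Psi_M\le c_3]\to[\Psi_M\le c_2]$. By Lemma \ref{maps}, $\beta\circ\pi\circ\mc H$ is a homotopy in $\Om^+$ from the inclusion $\Om^-\subset\Om^+$ to a constant map. This inclusion is a homotopy equivalence, so $\Om$ is contractible, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Let $e^*=\min\{e_1,e_2\}$, and let $f\in\mc F$ with $\|f\|_{H^{-1}}<e^*$. Lemma \ref{first} gives a positive solution $u_1$ with $\|u_1\|<k_0$. Put $c=c_2$ if $\Om$ is contractible and $c=c_3$ otherwise, and fix $M$ large. By Proposition \ref{lowsol}, $\Psi_M$ has at least $\cat(\Om)$ critical points below the level $c_2$. If $\Om$ is not contractible, Proposition \ref{highsol} gives another one, with level in $[c_2,c_3]$. By Lemma \ref{untrunc}, these critical points give distinct positive solutions of $(P_f)$. Their norms are at least $k_0$, so none of them equals $u_1$.
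\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
The solutions in question belong to $\mc S$, with $M=\infty$ and $\kappa=1$. By Proposition \ref{apriori} they are bounded in $L^\infty(\Om)$, and hence in $W^{2,q}(\Om)$. This space embeds compactly in $C^1(\overline\Om)$, and the set of these solutions is closed in $C^1(\overline\Om)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Let $f\equiv0$. For each integer $n\ge M_0$, Proposition \ref{highsol} gives a critical point $v_n$ of $\Psi_n$ with $c_2\le\Psi_n(v_n)\le c_3$. Put $t_n=t_n(v_n)$ and $u_n=t_nv_n$. If $v_n\le n$ for some $n$, then $u_n$ is a positive solution of $(P_0)$, by Lemmas \ref{reduced}(iii) and \ref{reg}.

Otherwise $|u_n|_\infty\ge k_0n\to\infty$. By Lemma \ref{reduced}, $u_n$ solves $(Q_{nt_n,\kappa_n})$ and $\|u_n\|\le E(c_3)$. By Proposition \ref{single}, $b_n(v_n)=b_{nt_n}(u_n)/\|u_n\|^{2p}\to\Lambda$ along a subsequence. Then \eqref{Psi} gives
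\[
c_2\le\Psi_n(v_n)=j(0)b_n(v_n)^{-\frac1{p-1}}\to j(0)\Lambda^{-\frac1{p-1}},
\]
which contradicts \eqref{levels}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alghamdi} M.A.M. Alghamdi and H. Chtioui, {\it Nonlocal Choquard equations involving critical Hardy-Littlewood-Sobolev exponent: the effect of the topology of the domain}, arXiv:2412.12950 (2024).

\bibitem{axler} S. Axler, P. Bourdon and W. Ramey, {\it Harmonic Function Theory}, second edition, Springer, New York, 2001.

\bibitem{bahri} A. Bahri and J.M. Coron, {\it On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. {\bf41} (1988), 253--294.

\bibitem{benci1} V. Benci and G. Cerami, {\it The effect of the domain topology on the number of positive solutions of nonlinear elliptic problems}, Arch. Rational Mech. Anal. {\bf114} (1991), 79--93.

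\bibitem{benci} V. Benci, G. Cerami and D. Passaseo, {\it On the number of the positive solutions of some nonlinear elliptic problems}, in Nonlinear Analysis, A Tribute in Honour of G. Prodi, Scuola Normale Superiore, Pisa, 1991.

\bibitem{brezis} H. Brezis, {\it Elliptic equations with limiting Sobolev exponents: the impact of topology}, Comm. Pure Appl. Math. {\bf39} (1986), S17--S39.

\bibitem{kato} H. Brezis and T. Kato, {\it Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. {\bf58} (1979), 137--151.

\bibitem{chang} K.C. Chang, {\it Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, Boston, 1993.

\bibitem{chenli} W. Chen and C. Li, {\it Methods on Nonlinear Elliptic Equations}, AIMS, Springfield, 2010.

\bibitem{clapp} M. Clapp, M. del Pino and M. Musso, {\it Multiple solutions for a non-homogeneous elliptic equation at the critical exponent}, Proc. Roy. Soc. Edinburgh Sect. A {\bf134} (2004), 69--87.

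\bibitem{coron} J.M. Coron, {\it Topologie et cas limite des injections de Sobolev}, C. R. Acad. Sci. Paris S\'er. I {\bf299} (1984), 209--212.

\bibitem{DS} G. Devillanova and S. Solimini, {\it Concentration estimates and multiple solutions to elliptic problems at critical growth}, Adv. Differential Equations {\bf7} (2002), 1257--1280.

\bibitem{du} L. Du and M. Yang, {\it Uniqueness and nondegeneracy of solutions for a critical nonlocal equation}, arXiv:1810.11186 (2018).

\bibitem{yang} F. Gao and M. Yang, {\it On the Brezis-Nirenberg type critical problem for nonlinear Choquard equation}, Sci. China Math. {\bf61} (2018), 1219--1242.

\bibitem{ghimenti} M. Ghimenti and D. Pagliardini, {\it Multiple positive solutions for a slightly subcritical Choquard problem on bounded domains}, arXiv:1804.03448 (2018).

\bibitem{goel} D. Goel, {\it The effect of topology on the number of positive solutions of elliptic equation involving Hardy-Littlewood-Sobolev critical exponent}, arXiv:1902.07437 (2019).

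\bibitem{choqcoron} D. Goel, V.D. R\u adulescu and K. Sreenadh, {\it Coron problem for nonlocal equations involving Choquard nonlinearity}, arXiv:1804.08084 (2018).

\bibitem{GS} D. Goel and K. Sreenadh, {\it Critical growth elliptic problems involving Hardy-Littlewood-Sobolev critical exponent in non-contractible domains}, arXiv:1903.03450 (2019).

\bibitem{gruter} M. Gr\"uter and K.-O. Widman, {\it The Green function for uniformly elliptic equations}, Manuscripta Math. {\bf37} (1982), 303--342.

\bibitem{he} H. He and J. Yang, {\it Positive solutions for critical inhomogeneous elliptic problems in non-contractible domains}, Nonlinear Anal. {\bf70} (2009), 952--973.

\bibitem{hirano} N. Hirano, {\it Multiplicity of solutions for nonhomogeneous nonlinear elliptic equations with critical exponents}, Topol. Methods Nonlinear Anal. {\bf18} (2001), 269--281.

\bibitem{le1} P. Le, {\it Symmetry and classification of solutions to an integral equation of the Choquard type}, C. R. Acad. Sci. Paris S\'er. I {\bf357} (2019), 878--888.

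\bibitem{le2} P. Le, {\it On classical solutions to the Hartree equation}, J. Math. Anal. Appl. {\bf485} (2020), 123859.

\bibitem{li} Y.Y. Li, {\it Prescribing scalar curvature on $S^n$ and related problems, Part I}, J. Differential Equations {\bf120} (1995), 319--410.

\bibitem{lieb} E.H. Lieb, {\it Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. {\bf57} (1976/77), 93--105.

\bibitem{liebloss} E.H. Lieb and M. Loss, {\it Analysis}, second edition, American Mathematical Society, Providence, RI, 2001.

\bibitem{lions} P.-L. Lions, {\it The concentration-compactness principle in the calculus of variations. The limit case, Parts 1 and 2}, Rev. Mat. Iberoamericana {\bf1} (1985), no. 1, 145--201, and no. 2, 45--121.

\bibitem{guide} V. Moroz and J. Van Schaftingen, {\it A guide to the Choquard equation}, J. Fixed Point Theory Appl. {\bf19} (2017), 773--813.

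\bibitem{pekar} S. Pekar, {\it Untersuchung \"uber die Elektronentheorie der Kristalle}, Akademie Verlag, Berlin, 1954.

\bibitem{rey} O. Rey, {\it Concentration of solutions to elliptic equations with critical nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf9} (1992), 201--218.

\bibitem{shen} Z. Shen, F. Gao and M. Yang, {\it Multiple solutions for nonhomogeneous Choquard equation involving Hardy-Littlewood-Sobolev critical exponent}, Z. Angew. Math. Phys. {\bf68} (2017), no. 3, 61.

\bibitem{taren} G. Tarantello, {\it On nonhomogeneous elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf9} (1992), 281--304.

\bibitem{willem} M. Willem, {\it Minimax Theorems}, Birkh\"auser, Boston, 1996.

\bibitem{zhao} Z. Zhao, {\it Green function for Schr\"odinger operator and conditioned Feynman-Kac gauge}, J. Math. Anal. Appl. {\bf116} (1986), 309--334.

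\end{thebibliography}
\end{document}
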